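\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of the fusion criterion for perfect tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tract is perfect if, for each matroid over it, every vector is orthogonal to
every covector. Baker and Zhang showed that perfection follows from their strong
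fusion axiom, even when the axiom is imposed only for conclusions with at least
four terms. We give a short, self-contained proof of this stronger statement,
including its extension to generalized vectors. The argument eliminates one term
at a time and ends with a single fusion along the inner product itself. The only
fact about ordinary matroids that it needs is Minty's painting property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Matroids over {\bf tracts}, introduced by Baker and Bowler \cite{BB}, provide a
common setting for linear subspaces and for ordinary, oriented and valuated
matroids. In each of these examples the vectors of a matroid are orthogonal to
its covectors. Tracts for which this always happens are called {\bf perfect}, and
over them every weak matroid is strong \cite{BB}.

\medskip

The study of perfection goes back to Dress and Wenzel \cite{DW}, who worked with
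fuzzy rings. Bowler and Pendavingh \cite{BP} later proved that stringent
hyperfields are perfect, using a classification due to Bowler and Su \cite{BS}.
By adapting the method of Dress and Wenzel, Baker and Zhang \cite{BZ} obtained a
criterion for tracts which covers both partial fields and stringent hyperfields.

\medskip

The purpose of this note is to give a simpler proof of that criterion. We keep
the outline of the induction in \cite{DW,BZ}, but we do not need any of the four
technical propositions which support it in \cite[Section 4]{BZ}. Before stating
the theorem, we fix some notation.

\subsection{Tracts}

If $G$ is an abelian group, the semiring $\NN[G]$ consists of the finite formal
sums of elements of $G$. We write $\|\alpha\|$ for the number of terms of such a
sum, counted with multiplicity. This function is additive and multiplicative.

\begin{df}
A {\bf tract} is a set $F=F^\times\sqcup\{0\}$, where $F^\times$ is an abelian
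group and $0$ is absorbing, equipped with a set $N_F\subseteq\NN[F^\times]$ of
{\bf null} sums such that:
\begin{itemize}
\item[(T1)] $0\in N_F$ and $1\notin N_F$.
\item[(T2)] Exactly one $\epsilon\in F^\times$ satisfies $1+\epsilon\in N_F$.
\item[(T3)] $uN_F=N_F$ for all $u\in F^\times$.
\end{itemize}
\end{df}

We identify $F$ with the set of sums having at most one term, and we abbreviate
$\epsilon\alpha$ to $-\alpha$. Multiplying $1+\epsilon$ by $\epsilon^{-1}$ shows
that $\epsilon^2=1$. Terms never cancel in $\NN[F^\times]$; for instance, $1-1$
is a null sum with two terms.

\subsection{The fusion axioms}

Let $\alpha,\beta,\gamma\in\NN[F^\times]$. We refer to the inference
\begin{equation}\label{eq:fusion}
\alpha+\gamma\in N_F\ \text{ and }\ \beta-\gamma\in N_F
\quad\Longrightarrow\quad \alpha+\beta\in N_F
\end{equation}
as {\bf fusion along} $\gamma$. The {\bf fusion}, {\bf strong fusion} and
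{\bf modified strong fusion} axioms of \cite{BZ} specify when it is valid:
\begin{itemize}
\item[(F)] \eqref{eq:fusion} holds whenever $\|\gamma\|\leq1$.
\item[(SF)] \eqref{eq:fusion} holds whenever $\gamma$ is zero or not null.
\item[(MSF)] \eqref{eq:fusion} holds whenever $\gamma$ is zero or not null, and
$\|\alpha+\beta\|\geq4$.
\end{itemize}
Tracts satisfying (SF) are called {\bf strongly fused}. The result we prove is
the following.

\begin{thm}[{Baker--Zhang \cite[Theorems 1.11 and 4.1]{BZ}}]\label{thm:main}
Any tract satisfying {\rm (MSF)} is strongly perfect. In particular, all strongly
fused tracts are perfect.
\end{thm}

Strong perfection, which is recalled in Section~\ref{sec:matroids}, allows the
entries of vectors and covectors to be formal sums.

\begin{rem}
The condition $1\notin N_F$ is part of the original definition in \cite{BB}, and
is used implicitly in \cite{BZ}. It cannot be omitted from
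Theorem~\ref{thm:main}. If $F^\times=\{1\}$ and $N_F=\NN\setminus\{3\}$, then
(MSF) and the other tract axioms hold. However, $(1,1,1)$ is both a vector and a
covector of the free matroid on three elements, and it is not orthogonal to
itself.
\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:null} contains two short lemmas on null sums. In
Section~\ref{sec:matroids} we review matroids over tracts and isolate the two
properties of them that we use. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:comparison} explains how the
argument relates to earlier ones.

\section{Null sums and the fusion axioms}\label{sec:null}

This section supplies all of the algebra that we need. Throughout it, $F$ is a
tract satisfying (MSF). The first lemma is \cite[Lemma 4.5]{BZ}; we include a
proof for completeness.

\begin{lemma}\label{lem:F}
The tract $F$ satisfies {\rm (F)}. Consequently $N_F$ is closed under addition,
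and $\alpha-\alpha\in N_F$ for all $\alpha\in\NN[F^\times]$.
\end{lemma}

\begin{proof}
Suppose that $\alpha+\gamma$ and $\beta-\gamma$ are null and $\|\gamma\|\leq1$.
Then $\gamma$ is zero or not null, so (MSF) applies if $\|\alpha+\beta\|\geq4$.
Otherwise, by symmetry, we may assume $\|\alpha\|\leq1$. The tract axioms then
force $\alpha=-\gamma$, and so $\alpha+\beta=\beta-\gamma$ is null.

Closure under addition is the case $\gamma=0$ of (F). Finally, $\alpha-\alpha$ is
a sum of null sums $x-x$ with $x\in F^\times$.
\end{proof}

In the second lemma, we show that a sum is null by fusing along that same sum.

\begin{lemma}\label{lem:square}
Let $\sigma=\rho+\xi+\eta$, where $\rho,\xi,\eta\in\NN[F^\times]$ and
$\|\sigma\|\geq4$. If $\rho$, $\rho+\xi$ and $\rho+\eta$ are null, then so is
$\sigma$.
\end{lemma}

\begin{proof}
Put $\tau=\xi+\eta$. By Lemma~\ref{lem:F}, both
\[
\rho+\sigma=(\rho+\xi)+(\rho+\eta)
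\qquad\text{and}\qquad
\tau-\sigma=(\tau-\tau)-\rho
\]
are null. If $\sigma$ were not null, (MSF) would allow us to fuse these along
$\sigma$, giving $\sigma=\rho+\tau\in N_F$, a contradiction.
\end{proof}

\section{Matroids over tracts and Minty pairs}\label{sec:matroids}

We next define strong perfection, and introduce the slightly more general setting
in which the induction takes place.

Let $F$ be a tract and $E$ a finite set. For $X,Y\in\NN[F^\times]^E$, put
\[
\ip XY=\sum_{e\in E}X(e)Y(e).
\]
We denote the support of $X$ by $\underline X$. For $e\in E$, we let $X^e$ be the
tuple obtained from $X$ by changing its $e$-th entry to $0$, so that
$\ip{X^e}{Y}=\ip{X}{Y^e}$.

Fix an {\bf involution} $x\mapsto\bar x$ of $F$, that is, an automorphism of
$F^\times$ of order at most two whose extension to $\NN[F^\times]$ preserves
$N_F$. We write $X\perp Y$ if $\ip{X}{\overline Y}\in N_F$. Applying the
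involution shows that this relation is symmetric. The next two definitions follow
\cite[Section 3]{BZ}.

\begin{df}
A (strong) {\bf $F$-matroid} $M$ on $E$ consists of a matroid $\underline M$ on
$E$ and two $F^\times$-stable sets $C(M),C^*(M)\subseteq F^E$ with
$C(M)\perp C^*(M)$. Taking supports is required to identify the
$F^\times$-orbits in $C(M)$ with the circuits of $\underline M$, and those in
$C^*(M)$ with the cocircuits of $\underline M$.
\end{df}

\begin{df}
A tuple in $\NN[F^\times]^E$ is a {\bf generalized vector} of $M$ if it is
orthogonal to all of $C^*(M)$, and a {\bf generalized covector} if it is
orthogonal to all of $C(M)$. Those which lie in $F^E$ are the {\bf vectors} and
{\bf covectors} of $M$. The tract $F$ is {\bf strongly perfect} (resp.\
{\bf perfect}) if $X\perp Y$ whenever $X$ is a generalized vector and $Y$ is a
generalized covector (resp.\ a vector and a covector) of the same $F$-matroid.
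\end{df}

We retain just two features of an $F$-matroid. The second is the painting
property of Minty \cite{Minty}.

\begin{df}
A {\bf Minty pair} on $E$ is a pair $(\cC,\cD)$ of subsets of $F^E$ such that:
\begin{itemize}
\item[(M1)] $\ip CD\in N_F$ for all $C\in\cC$ and $D\in\cD$.
\item[(M2)] Whenever $E=\{e\}\sqcup P\sqcup Q$, some $C\in\cC$ satisfies
$e\in\underline C\subseteq P\cup\{e\}$, or some $D\in\cD$ satisfies
$e\in\underline D\subseteq Q\cup\{e\}$.
\end{itemize}
\end{df}

\begin{lemma}\label{lem:minty}
If $M$ is an $F$-matroid, then $\bigl(C(M),\overline{C^*(M)}\bigr)$ is a Minty
pair.
\end{lemma}

\begin{proof}
Condition (M1) holds by definition. For (M2), if $P$ spans $e$ in
$\underline M$, then $P\cup\{e\}$ contains a circuit through $e$. If not, some
hyperplane contains $P$ and misses $e$, and its complement is a cocircuit through
$e$ inside $Q\cup\{e\}$.
\end{proof}

\section{Modified strong fusion implies strong perfection}\label{sec:proof}

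Theorem~\ref{thm:main} is a consequence of the following statement about Minty
pairs.

\begin{thm}\label{thm:pairs}
Let $F$ be a tract satisfying {\rm (MSF)}, let $(\cC,\cD)$ be a Minty pair on
$E$, and let $X,Y\in\NN[F^\times]^E$. If $\ip XD$ and $\ip CY$ are null for all
$D\in\cD$ and $C\in\cC$, then $\ip XY$ is null.
\end{thm}

\begin{proof}
Call $(X,Y)$ {\bf bad} if it satisfies the hypothesis but not the conclusion.
Suppose that some Minty pair admits a bad pair, and fix such a $(\cC,\cD)$ with
$|E|$ minimal. Since $0$ is null, $E\neq\varnothing$. The situation is symmetric
under exchanging $(\cC,X)$ with $(\cD,Y)$, so each claim below also holds with
these roles reversed.

\begin{claim}\label{cl:zero}
If $(X,Y)$ is bad, then no entry of $X$ or $Y$ is zero.
\end{claim}

Suppose, say, that $X(g)=0$. Let a prime denote restriction to
$E'=E\setminus\{g\}$, and put
\[
\cC'=\{C' : C\in\cC,\ C(g)=0\},\qquad \cD'=\{D' : D\in\cD\}.
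\]
The pair $(\cC',\cD')$ inherits (M2): given a partition of $E'$, add $g$ to $Q$,
apply (M2) on $E$, and restrict. Moreover, $\ip{U'}{V'}=\ip UV$ whenever
$U(g)=0$. Hence $(\cC',\cD')$ satisfies (M1), and $(X',Y')$ is bad for it. This
contradicts the minimality of $|E|$.

\begin{claim}\label{cl:elim}
Let $(X,Y)$ be bad, let $C\in\cC$ and $e\in\underline C$, and put
$\gamma=\ip{C^e}{Y}$. Then $\|\gamma\|\geq2$. If $\gamma$ is not null, then there
is a bad pair $(\widetilde X,Y)$ with $\|\ip{\widetilde X}{Y}\|\leq3$.
\end{claim}

As $\gamma$ does not depend on $X$, we may assume that $\|X(e)\|$ is minimal
among all $X$ for which $(X,Y)$ is bad. By Claim~\ref{cl:zero}, the sum $X(e)$
has a term $x\in F^\times$. Let $W$ be obtained from $X$ by removing one copy of
$x$ from $X(e)$, and set
\[
u=xC(e)^{-1},\qquad Z=W-uC^e.
\]
For each $D\in\cD$, the two sums
\[
\ip WD+xD(e)=\ip XD,\qquad -u\ip{C^e}{D}-xD(e)=-u\ip CD
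\]
are null. Since $xD(e)\in F$, Lemma~\ref{lem:F} lets us fuse them along $xD(e)$,
and we find that $\ip ZD$ is null. But $\|Z(e)\|<\|X(e)\|$, so $(Z,Y)$ is not
bad. Therefore the two sums
\[
xY(e)+u\gamma=u\ip CY,\qquad \ip WY-u\gamma=\ip ZY
\]
are null. Fusing them along $u\gamma$ would show that $xY(e)+\ip WY=\ip XY$ is
null, which is false. So neither (F) nor (MSF) applies to this fusion. The former
means that $\|\gamma\|\geq2$, and the latter that $\gamma$ is null or
$\|\ip XY\|\leq3$.

\begin{claim}\label{cl:small}
We have $|E|\geq2$, and every bad pair $(X,Y)$ satisfies $\|\ip XY\|\geq4$.
\end{claim}

Suppose that $(X,Y)$ is bad, and that $|E|=1$ or $\|\ip XY\|\leq3$. By
Claim~\ref{cl:zero}, all summands in
\[
\|\ip XY\|=\sum_{g\in E}\|X(g)\|\,\|Y(g)\|
\]
are positive. In either case, then, $|E|\leq3$ and at most one summand exceeds
$1$. So we can write $E=\{e\}\sqcup P\sqcup Q$ with $|P|,|Q|\leq1$ and
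$\|X(g)\|=\|Y(g)\|=1$ for all $g\neq e$. By (M2) and symmetry, we may assume that
some $C\in\cC$ has $e\in\underline C\subseteq P\cup\{e\}$. Then
$\|\ip{C^e}{Y}\|\leq1$, contrary to Claim~\ref{cl:elim}.

\medskip

To finish, take a bad pair $(X,Y)$ and distinct elements $e,f\in E$. For every
$C\in\cC$, the sum $\ip{C}{Y^e}=\ip{C^e}{Y}$ is null. Indeed, it equals $\ip CY$
if $C(e)=0$, and otherwise Claims~\ref{cl:elim} and~\ref{cl:small} apply.
Symmetrically, $\ip{X^f}{D}$ is null for every $D\in\cD$. Thus $(X^f,Y^e)$,
$(X^f,Y)$ and $(X,Y^e)$ all satisfy the hypothesis of the theorem. By
Claim~\ref{cl:zero} none of them is bad, so the sums
\[
\rho:=\ip{X^f}{Y^e},\qquad \rho+X(e)Y(e),\qquad \rho+X(f)Y(f)
\]
are null. Since $\|\ip XY\|\geq4$, Lemma~\ref{lem:square} shows that
\[
\ip XY=\rho+X(e)Y(e)+X(f)Y(f)
\]
is null, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
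Let $X$ be a generalized vector and $Y$ a generalized covector of an $F$-matroid.
Applying Theorem~\ref{thm:pairs} to $X$, $\overline Y$ and the Minty pair of
Lemma~\ref{lem:minty} gives $X\perp Y$. The second assertion follows because (SF)
implies (MSF).
\end{proof}

\section{Comparison with the work of Baker--Zhang and Dress--Wenzel}
\label{sec:comparison}

We close by recording what is borrowed and what has changed. The plan of the
induction comes from the proof of \cite[Theorem 4.1]{BZ}, which its authors model
on \cite[Theorem 2.7]{DW}. One eliminates a coordinate of $X$ by means of a
circuit, concludes that in a minimal counterexample any one coordinate can be
dropped, and then compares partial sums of the inner product.
Claim~\ref{cl:zero} is the usual passage to a minor, as in \cite[Section 4]{And}.
The use of Minty's conditions for families whose supports need not be minimal
also appears in \cite[Section 3]{BP}.

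\medskip

The proof in \cite{BZ} rests on four propositions, which we avoid as follows.

\begin{enumerate}
\item Proposition 4.6 of \cite{BZ} extends (MSF) to fusion along a product
$\beta\gamma$, by an induction that keeps track of the number of terms. Here only
one term of $X(e)$ is removed, so $\gamma$ is multiplied by a unit and the axiom
applies as it stands.

\item Proposition 4.8 of \cite{BZ}, inspired by \cite[Lemma 2.4]{DW}, shows by a
case analysis that a coordinate can be eliminated between any two generalized
covectors. For one term and one circuit, elimination is a single use of (F).

\item Proposition 4.11 of \cite{BZ} treats inner products with at most three
terms in four cases, using a support lemma from \cite{BB} and the list of
matroids on three elements. In Claim~\ref{cl:small}, one application of (M2)
reduces this to the elimination step that is needed anyway.

\item Proposition 4.9 of \cite{BZ}, inspired by \cite[Lemma 2.6]{DW}, assumes
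that every partial sum omitting one or two summands is null. Its proof selects a
largest non-null partial sum and invokes (MSF) four times.
Lemma~\ref{lem:square} needs only three partial sums and one fusion.
\end{enumerate}

Finally, since Minty pairs are stable under restriction as in
Claim~\ref{cl:zero}, we do not need to know that minors of $F$-matroids are again
$F$-matroids.

\end{document}
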